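# An exact duality for the microstate sum of the $2d$ black hole matrix model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of the Kazakov–Kostov–Kutasov matrix model is a sum over Young diagrams, which Betzios and Papadoulaki estimated by a saddle point at vanishing cosmological constant. We determine its strong coupling behaviour exactly, using the unitary non-perturbative reflection amplitude, for every real cosmological constant $\mu$ and every radius $R>1$. For positive vortex fugacity we prove that the models at radii $R$ and $R/(R-1)$ have the same partition function up to an elementary factor, with weak and strong coupling exchanged. This gives the full strong coupling expansion, the exact density of boxes in the Sine-Liouville limit, and a convergent formula beyond the Kosterlitz–Thouless radius. It also turns the massless flow of Sine-Liouville gravity, known at the planar level, into a non-perturbative identity. The mean number of boxes stays bounded, and the transitions suggested by the saddle point are absent.

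## 1 Introduction

There are very few non-supersymmetric black holes for which string theory offers a candidate list of microstates. The two dimensional black hole [1] is one of them. Its proposed dual is Matrix Quantum Mechanics (MQM) on a thermal circle of radius $R$, deformed by the first winding mode [2]. The deformation populates the non-singlet sectors, which describe worldsheet vortices [3], and the partition function becomes a sum over representations. The question is what this sum does when the winding coupling $\xi$ is large.

Kazakov, Kostov and Kutasov (KKK) approached it genus by genus through the Toda equation [2], see also [4, 5]. The leading instanton corrections at large $\mu$ were later computed in [6]. Betzios and Papadoulaki [7] worked directly with the Young diagrams and found a continuous saddle at $\mu=0$; a complementary Hamiltonian analysis appeared in [8]. For $R<R_{KT}=2$, the saddle of [7] has two phases, with free energies that scale as $\xi^{4/(2-R)}$ and $\xi^{2/(2-R)}$. For $R>2$ it is metastable. The phase diagram at non-zero $\mu$ was left open.

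More recently Kostov [9] studied the planar equation of state for both signs of the fugacity. He argued that one sign describes a massless flow between two $c=1$ strings, the gravitational version of the flow of [10]. In our conventions the two radii obey $1/R+1/\tilde R=1$. His evidence comes from sphere and disk amplitudes, and it has reopened the question of where the black hole sits in MQM [11]. The relation between the radii is therefore due to [9]. What we add is an exact identity between the full partition functions. It involves no expansion in the string coupling, and so it also holds at $\mu=0$. We set $\alpha'=1$ throughout.

**Plan of the paper and results**

- In section 2 we define the sum over Young diagrams and its fugacity $t\propto\xi^2$.

- In section 3 we write the sum as a Hankel determinant. The same formula defines the model for $R\geq2$.

- Section 4 contains the main result. Put $\zeta=(R-1)t$. For the bosonic string, and for all $R>1$, $\mu\in\mathbb R$ and $t>0$,
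$$
\mathcal Z_R(\mu,\zeta)=(R-1)^{-1/24}\,\zeta^{\,n_\infty}\,\mathcal Z_{\tilde R}\big(\mu,\zeta^{-1/(R-1)}\big),
$$
$$
\tilde R=\frac R{R-1},\qquad n_\infty=\frac{\tilde R\mu^2}2+\frac{\tilde R-R^{-1}}{24}.
$$
We prove this for a one parameter family of unitary amplitudes.

- In section 5 we extend the duality to all polynomial observables of the diagram, and obtain the density of boxes and the resolvent at $t=\infty$.

- In section 6 we derive the phase diagram and compare it with [7]. The mean number of boxes never exceeds $n_\infty$, the free energy is analytic in $t>0$, and it is smooth across $R_{KT}$. We also show that the sign of the black hole free energy found in [2] is the correct one at negative $t$.

- Section 7 lists what remains open. The estimates, a trace formula and one integral are in appendices A–C.

## 2 The matrix model with winding perturbations

### 2.1 The sum over Young diagrams

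We label a diagram $\lambda$ with $d$ diagonal boxes by its half integer Frobenius coordinates $q_j=\lambda_j-j+\frac12$ and $p_j=\lambda'_j-j+\frac12$. Then $|\lambda|=\sum_j(p_j+q_j)$ and
$$
\frac{\dim\lambda}{|\lambda|!}=\frac{\det\big[(p_i+q_j)^{-1}\big]}{\prod_j\Gamma(p_j+\frac12)\Gamma(q_j+\frac12)} . \tag{2.1}
$$
The dynamics enters through the reflection amplitude. Fix $-1<\nu<1$ and write
$$
u=R(q-i\mu),\qquad \theta=\tfrac\pi2(\nu-u),\qquad \Gamma_\nu(u)=\Gamma\big(\tfrac{1+\nu+u}2\big)\Gamma\big(\tfrac{1-\nu+u}2\big),
$$
$$
\mathcal R(q)=\Big(\frac2R\Big)^u\,\frac{\Gamma\big(\frac{1+\nu+u}2\big)}{\Gamma\big(\frac{1+\nu-u}2\big)}=\frac1\pi\Big(\frac2R\Big)^u\,\Gamma_\nu(u)\cos\theta . \tag{2.2}
$$
For $\nu=\frac12$ this equals $R^{-u}\sqrt{2/\pi}\,\Gamma(\frac12+u)\cos\frac\pi2(\frac12-u)$. Up to the factor $R^{-u}$, it is the unitary bosonic amplitude of [12], quoted in appendix C of [7]. Other values of $\nu$ correspond to adding an inverse square term to the potential, as in the deformed and type 0A matrix models [13].

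For real $p$ we have $\overline{\mathcal R(p)}=1/\mathcal R(-p)$. The KKK $\tau$-function, divided by its singlet value, is therefore [7]
$$
Z_R(\mu,t)=\sum_\lambda t^{|\lambda|}\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2\prod_{j=1}^d\mathcal R(q_j)\,\overline{\mathcal R(p_j)} . \tag{2.3}
$$
Here $t=R^R\xi^2$, where the factor $R^R$ compensates the $R^{-u}$ in (2.2).

The sign of $\xi^2$ varies across the literature. We fix it by (2.3), so that for $t>0$ a single box has non-negative weight. This is the sign studied in [7], where the mean number of boxes is positive. We take $t>0$ until section 6.4. Brackets $\langle\cdot\rangle_R$ denote averages with the weights in (2.3), which are in general complex.

### 2.2 The singlet free energy

Let $f(\omega)$ decay exponentially and have a Laurent expansion at $\omega=0$ with constant term $f_0$. We define its finite part by analytic continuation from large $\mathrm{Re}\,z$:
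$$
\mathrm{fp}\!\int_0^\infty\! f\,\frac{d\omega}\omega=\lim_{z\to0}\Big[\int_0^\infty\! f\,\omega^{z-1}d\omega-f_0\Gamma(z)\Big].
$$
Rescaling $\omega$ by $c>0$ gives
$$
\mathrm{fp}\!\int_0^\infty\! f(c\omega)\frac{d\omega}\omega=\mathrm{fp}\!\int_0^\infty\! f(\omega)\frac{d\omega}\omega-f_0\log c . \tag{2.4}
$$
The logarithm of the singlet partition function is
$$
F_R(\mu)=-\,\mathrm{fp}\!\int_0^\infty\frac{d\omega}\omega\,\frac{e^{-\nu\omega/R}\cos\mu\omega}{2\sinh(\omega/2)\sinh(\omega/R)} . \tag{2.5}
$$
This is the usual free fermion integral, with a definite choice of the non-universal polynomial in $\mu$. It obeys $F_R(\mu+\frac i2)-F_R(\mu-\frac i2)=\log\mathcal R(0)$. For $\nu=\frac12$ and large $\mu$, its non-polynomial part begins with $-\frac R2\mu^2\log\mu-\frac1{24}(R+R^{-1})\log\mu$.

The full partition function is
$$
\mathcal Z_R(\mu,\zeta)=e^{F_R(\mu)}Z_R(\mu,t),\qquad \zeta=(R-1)t . \tag{2.6}
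$$

## 3 The partition function as a Hankel determinant

### 3.1 Summing over Frobenius coordinates

For $q=\frac12,\frac32,\dots$ let
$$
w(q)=\frac{t^q\,\mathcal R(q)}{\Gamma(q+\frac12)^2},\qquad f(x)=\sum_qw(q)e^{-qx}.
$$
For $R<2$, Stirling's formula gives $|w(q)|\le C^qq^{-(2-R)q}$. Hence the operator $H$ on $L^2(0,\infty)$ with kernel $f(x+y)$ is trace class.

The functions $e^{-qx}$ have Gram matrix $K_{pq}=(p+q)^{-1}$. With $W=\mathrm{diag}\,w(q)$, we therefore have $\det(1+H^\dagger H)=\det(1+\bar WKWK)$. Expanding in principal minors and using the Cauchy–Binet formula,
$$
\det(1+H^\dagger H)=\sum_{|I|=|J|}(\det K_{IJ})^2\prod_{p\in I}\overline{w(p)}\prod_{q\in J}w(q)=Z_R(\mu,t). \tag{3.1}
$$
The last step uses (2.1), since two sets $I,J$ of positive half integers of equal size are exactly the Frobenius coordinates of one diagram. The same identity with $|w|$ in place of $w$ shows that the sum converges absolutely.

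Determinants of this type are standard for the Plancherel measure [14], and a related one appears in an appendix of [7].

### 3.2 The symbol

We now turn the sum defining $f$ into a Fourier integral. Define
$$
\tilde q=iR\mu-(R-1)q,\qquad\text{so that}\qquad u=q-\tilde q,\qquad \pi q+\theta=\tfrac\pi2(\nu+q+\tilde q).
$$
Consider the function
$$
\begin{aligned}
r(q)&=\pi w(q)\,(\tan\pi q+\tan\theta)\\
&=\frac{t^q}\pi\Big(\frac2R\Big)^u\,\Gamma_\nu(u)\,\frac{\Gamma(\frac12-q)}{\Gamma(\frac12+q)}\,\sin\tfrac\pi2(\nu+q+\tilde q).
\end{aligned}\tag{3.2}
$$
Its only poles in $\mathrm{Re}\,q\ge0$ are at the half integers, with residues $-w(q)$. The term $\tan\theta$ adds no poles, because $w$ contains the factor $\cos\theta$. Its role is to cancel the growth of the first term along the imaginary axis.

On that axis we write $q=ik$ and $\tilde q=i\tilde k$, so $\tilde k=R\mu-(R-1)k$. The reflection formula for $\Gamma$ gives
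$$
|r|^2=\frac{\cosh\pi(k+\tilde k)-\cos\pi\nu}{\cosh\pi(k-\tilde k)+\cos\pi\nu}. \tag{3.3}
$$
This decays exponentially in $k$ for every $R>1$, and $r$ is a Schwartz function of $k$ (appendix A).

For any Schwartz function $g(k)$, let
$$
\check g(x)=\int\frac{dk}{2\pi}\,g(k)e^{-ikx},\qquad D[g]=\det(1+H_g^\dagger H_g),
$$
where $H_g$ has kernel $\check g(x+y)$ on $L^2(0,\infty)$. Moving the contour to $\mathrm{Re}\,q=M$, a positive integer, gives for $x\ge0$
$$
\check r(x)=\sum_{q<M}w(q)e^{-qx}+O\big(t^Me^{-Mx}\big). \tag{3.4}
$$
For $1<R<2$, appendix A shows that the remainder vanishes as $M\to\infty$. Hence $\check r=f$, and
$$
Z_R(\mu,t)=D[r]. \tag{3.5}
$$

For $R\ge2$ the series (2.3) need not converge, and we take (3.5) as the definition of $Z_R$. The remainder in (3.4) defines an operator of Hilbert–Schmidt norm $O(t^M)$. Applying (3.1) to the finite sum then shows that, for every $R>1$, the series (2.3) is the asymptotic expansion of $D[r]$ as $t\to0$.

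### 3.3 Positivity

Two properties follow from (3.5). First, $Z_R\ge1$.

Second, $\check r(x)=f_1(x-\log t)$, where $f_1$ does not depend on $t$. The operator $H_r^\dagger H_r$ thus has kernel
$$
\int_{-\log t}^\infty\overline{f_1(x+y)}\,f_1(x+y')\,dx,
$$
and it increases with $t$. The mean number of boxes is therefore non-negative:
$$
\langle n\rangle_R=t\,\partial_t\log Z_R\ge0 . \tag{3.6}
$$

## 4 The duality

### 4.1 An identity between two determinants

Let $r(k)$ be a Schwartz function. Suppose that $a(q)$ and $1/a(q)$ are bounded and analytic in $\mathrm{Re}\,q>0$, and that on the imaginary axis $|a|^2=1+|r|^2$ and $b=r/a$ is Schwartz. Put
$$
\ell=\log(1+|r|^2)=-\log(1-|b|^2),\qquad \hat r(k)=(\bar ab)(-k),
$$
and suppose that $\hat r$ is Schwartz too. We claim that
$$
\log D[r]-\log D[\hat r]=\frac1{2\pi}\int_{-\infty}^\infty\ell(k)\,\partial_k\arg b\;dk . \tag{4.1}
$$
In inverse scattering language [15], $r$ and $\bar ab$ are the two reflection coefficients of a Zakharov–Shabat problem. The proof uses standard Toeplitz operator techniques [16, 17].

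Let a symbol $g(k)$ act on $L^2(\mathbb R)$ by convolution with $\check g$. Let $P$ project on $x<0$, put $Q=1-P$, and write $T(g)=PgP$ on the range of $P$. Analyticity of $a^{\pm1}$ means $Qa^{\pm1}P=0$. Therefore $T(a)$ is invertible, and
$$
T(ga)=T(g)T(a),\qquad T(\bar ag)=T(\bar a)T(g).
$$
With $T=T(b)$ we find
$$
\begin{aligned}
T(\bar a)(1-T^\dagger T)T(a)&=T(1+|r|^2)-T(\bar r)T(r)=1+(QrP)^\dagger(QrP),\\
T(\bar a)(1-TT^\dagger)T(a)&=T(1+|r|^2)-T(\bar ab)T(a\bar b)=1+(P\bar abQ)(P\bar abQ)^\dagger .
\end{aligned}
$$
After reflecting the negative half line, $QrP$ becomes $H_r$ and $P\bar abQ$ becomes $H_{\hat r}$. So the two right hand sides have determinants $D[r]$ and $D[\hat r]$.

In their ratio, $T(a)$ cancels and $T(\bar a)$ acts by conjugation. Since $\|T\|\le\sup|b|<1$ and $T^\dagger T-TT^\dagger$ is trace class,
$$
\log\frac{D[r]}{D[\hat r]}=\log\det\big[(1-T^\dagger T)(1-TT^\dagger)^{-1}\big]=-\sum_{m\ge1}\frac1m\mathrm{Tr}\big[(T^\dagger T)^m-(TT^\dagger)^m\big].
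$$
Appendix B shows that the $m$-th trace is $-\frac1{2\pi}\int|b|^{2m}\,d\arg b$. Summing over $m$ proves (4.1).

### 4.2 Factorising the symbol

For a general amplitude, $a$ is known only as an integral. For the unitary amplitude (2.2), the dependence on $\nu$ cancels in the numerator of $1+|r|^2$, and (3.3) gives
$$
1+|r|^2=\frac{2\cosh\pi k\,\cosh\pi\tilde k}{\cosh\pi(k-\tilde k)+\cos\pi\nu}. \tag{4.2}
$$
This is the squared modulus of
$$
a(q)=\Big(\frac2R\Big)^u(R-1)^{-\tilde q}\,\frac{\Gamma_\nu(u)}{\Gamma(\frac12+q)\,\Gamma(\frac12-\tilde q)} . \tag{4.3}
$$
For $\mathrm{Re}\,q\ge0$, all the Gamma functions in (4.3) have arguments with positive real part, and $a\to1$ at infinity (appendix A). Hence $a$ and $1/a$ are bounded and analytic there. Dividing (3.2) by (4.3),
$$
b=\frac1\pi\,t^q(R-1)^{\tilde q}\,\Gamma(\tfrac12-q)\,\Gamma(\tfrac12-\tilde q)\,\sin\tfrac\pi2(\nu+q+\tilde q). \tag{4.4}
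$$
This is a Schwartz function of $k$. Apart from the exponential prefactor, it is symmetric in $q$ and $\tilde q$.

We now introduce the dual model, with the same $\mu$ and $\nu$ and with
$$
\tilde R=\frac R{R-1},\qquad \tilde\zeta=(\tilde R-1)\tilde t=\zeta^{-1/(R-1)} . \tag{4.5}
$$
We have $i\tilde R\mu-(\tilde R-1)\tilde q=q$ and $\tilde R(\tilde q-i\mu)=-u$. So passing to the dual model at the point $\tilde q$ exchanges $q\leftrightarrow\tilde q$ and reverses $u$. Substituting in (4.3) and (4.4), we find on the imaginary axis
$$
\overline{a(q)}=a_{\tilde R}(\tilde q),\qquad b(q)=\zeta^{\,i\tilde R\mu}\,b_{\tilde R}(\tilde q).
$$
Multiplying these,
$$
\hat r(k)=\zeta^{\,i\tilde R\mu}\;r_{\tilde R}\big(R\mu+(R-1)k\big), \tag{4.6}
$$
where $r_{\tilde R}$ is viewed as a function of its real variable.

A constant phase, a shift of $k$ and a positive rescaling of $k$ all change a Hankel operator by unitary factors only. It follows that $D[\hat r]=Z_{\tilde R}(\mu,\tilde t)$. The second determinant in (4.1) is thus the same matrix model at the dual radius.

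### 4.3 The exact relation

It remains to evaluate the integral in (4.1). This is done in appendix C, with the result
$$
\frac1{2\pi}\int\ell\,d\arg b=n_\infty\log\zeta+\frac{1-6\nu^2}{12}\log(R-1)+F_{\tilde R}(\mu)-F_R(\mu), \tag{4.7}
$$
where
$$
n_\infty=\frac1{2\pi}\int\ell\,dk=\tilde R\Big(\frac{\mu^2}2+\frac1{24}\Big)-\frac{1-3\nu^2}{6R}. \tag{4.8}
$$
The transcendental terms in (4.7) are exactly the two singlet free energies. Combining (2.6), (3.5), (4.1), (4.6) and (4.7), we obtain our main result. For all $R>1$, $\mu\in\mathbb R$, $|\nu|<1$ and $\zeta>0$,
$$
\boxed{\;\mathcal Z_R(\mu,\zeta)=(R-1)^{(1-6\nu^2)/12}\;\zeta^{\,n_\infty}\;\mathcal Z_{\tilde R}\big(\mu,\zeta^{-1/(R-1)}\big)\;} \tag{4.9}
$$

### 4.4 Checks

The following comparisons are independent of the proof.

**The self-dual radius -** At $R=2$, a box of content $c$ contributes the factor
$$
\frac{\mathcal R(c+\frac12)}{\mathcal R(c-\frac12)}=\frac{\nu^2}4-(c-i\mu)^2 .
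$$
So (2.3) is the normalisation sum of a $z$-measure, and the Cauchy identity gives $Z_2=(1+t)^{\mu^2+\nu^2/4}$. The exponent agrees with (4.8), and (4.9) holds.

**Genus zero -** Let $\chi$ be the planar part of $\partial_\mu^2\log\mathcal Z_R$, and put $A=e^{-\chi/R}$. The equation of state of [2] reads
$$
\mu=A+\zeta A^{R-1}. \tag{4.10}
$$
The sign is fixed by the one box term of (2.3), which is $t\mu^R$ at large $\mu$. The quantity $\tilde A=\zeta A^{R-1}$ solves the dual equation. Hence $\chi-\tilde\chi=\tilde R\log\zeta=\partial_\mu^2n_\infty\,\log\zeta$, as (4.9) requires.

**Genus one -** For $\nu=\frac12$, the torus free energy of [2] is, in these variables,
$$
F^{(1)}=-\frac{R+R^{-1}}{24}\log A-\frac1{24}\log\Big(1+(R-1)\frac{\tilde A}A\Big).
$$
Subtracting the dual expression leaves $\frac1{24}(\tilde R-R^{-1})\log\zeta-\frac1{24}\log(R-1)$. This reproduces both the $\mu$-independent part of $n_\infty$ and the constant in (4.9).

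## 5 The density of boxes

The shape of a diagram is measured by the observables
$$
O_\phi(\lambda)=\sum_j\big[\phi(q_j)-\phi(-p_j)\big]=\sum_{\square\in\lambda}\big[\phi(c_\square+\tfrac12)-\phi(c_\square-\tfrac12)\big],
$$
where $\phi$ is a polynomial and $c_\square$ is the content of a box. The choice $\phi(q)=q$ gives $|\lambda|$.

Take first a $\phi$ that is imaginary on the imaginary axis, so that $\overline{\phi(p)}=-\phi(-p)$ for real $p$. Replace $r$ by $re^{\eta\phi}$ with $\eta$ real. The $\eta$-derivatives of the symbol are $r\phi^m$, and the contour argument of section 3.2 applies to each of them. Order by order in $\eta$, the replacement therefore multiplies the weight of $\lambda$ by $e^{\eta O_\phi(\lambda)}$. For $R\ge2$ we use it to define the correlators.

The replacement leaves $a$ and $\ell$ unchanged and multiplies $b$ by $e^{\eta\phi}$. In the dual model it inserts $\tilde\phi$, defined by $\tilde\phi(\tilde q)=\phi(q)$. The right hand side of (4.1) changes by a term linear in $\eta$. Differentiating at $\eta=0$, we obtain
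$$
\langle O_\phi\rangle_R=\int dk\,\mathcal N(k)\,\phi'(ik)+\langle O_{\tilde\phi}\rangle_{\tilde R}, \tag{5.1}
$$
$$
\langle O_{\phi_1}\cdots O_{\phi_m}\rangle^{\rm conn}_R=\langle O_{\tilde\phi_1}\cdots O_{\tilde\phi_m}\rangle^{\rm conn}_{\tilde R}\qquad(m\ge2). \tag{5.2}
$$
By linearity these hold for all polynomials. The density in (5.1) is $\ell/2\pi$:
$$
\mathcal N(k)=\frac1{2\pi}\log\frac{2\cosh\pi k\,\cosh\pi\big(R\mu-(R-1)k\big)}{\cosh\pi R(k-\mu)+\cos\pi\nu}. \tag{5.3}
$$

**The Sine-Liouville limit -** As $t\to\infty$, the dual Hankel operators have Hilbert–Schmidt norm $O(\tilde t^{1/2})$, so all dual correlators are $O(\tilde t)$. The observables $O_\phi$ therefore stop fluctuating, and their values are given by $\mathcal N$. Thus $\mathcal N$ is the exact density of boxes in this limit. It lives on the *imaginary* content axis, which is possible because the weights in (2.3) are not positive.

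At large $\mu$ the density approaches $\min(k,\tilde k)$ on $0<k<\tilde R\mu$, and zero elsewhere. This is a triangle of height $\mu$ and area $\tilde R\mu^2/2$.

**The resolvent -** The resolvent used in [7] is
$$
\Omega(z)=\Big\langle\sum_j\Big(\frac1{z-q_j}-\frac1{z+p_j}\Big)\Big\rangle,
$$
which we regard as a series in $1/z$. The Schwarz formula for the half plane gives
$$
\log a(z)=\int\frac{\mathcal N(k)\,dk}{z-ik}. \tag{5.4}
$$
By (5.1), each coefficient of $\Omega$ converges as $t\to\infty$ to the corresponding coefficient in the asymptotic series of $-\partial_z\log a(z)$. For $\nu=\frac12$ this is
$$
\begin{aligned}
\Omega_\infty(z)={}&\psi(\tfrac12+z)+(R-1)\,\psi\big(\tfrac12+(R-1)z-iR\mu\big)-R\,\psi(\tfrac12+Rz-iR\mu)\\
&+R\log R-(R-1)\log(R-1),
\end{aligned}
$$
where $\psi$ is the digamma function.

## 6 Thermodynamics from the exact sum

Equation (5.1) with $\phi(q)=q$ is the sum rule
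$$
\langle n\rangle_R+\frac{\langle n\rangle_{\tilde R}}{R-1}=n_\infty .
$$
Both terms are non-negative by (3.6). Hence, for all $R>1$, all real $\mu$ and all $t>0$,
$$
0\le\langle n\rangle_R\le n_\infty . \tag{6.1}
$$

The symbol $r$, as a Schwartz function, depends analytically on $\mu$ and $\log t$ near their real values, and smoothly on $R$. Since $Z_R\ge1$, the free energy is real analytic in $\mu$ and $t>0$, and infinitely differentiable in $R>1$. There is no phase transition in this three dimensional region at any finite values of the parameters, in particular none at $R_{KT}=2$.

### 6.1 The regime $R<R_{KT}$

Here $Z_R$ is the convergent sum (2.3). By (4.9) and section 3.2, its complete asymptotic expansion at large $t$ is the sum over Young diagrams at radius $\tilde R>2$. The first terms are
$$
\log\mathcal Z_R=n_\infty\log\zeta+\frac{1-6\nu^2}{12}\log(R-1)+F_{\tilde R}(\mu)+\tilde t\,\big|\mathcal R_{\tilde R}(\tfrac12)\big|^2+O(\tilde t^{\,2}), \tag{6.2}
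$$
with $\tilde t=(R-1)\zeta^{-1/(R-1)}$.

Strong coupling thus produces the undeformed $c=1$ string at radius $\tilde R$, including its non-perturbative terms. This is the exact form of the massless flow proposed in [9]. At the black hole radius $R=\frac32$, with $\nu=\frac12$, the flow ends at $\tilde R=3$ and $n_\infty=\frac32\mu^2+\frac7{72}$.

### 6.2 The regime $R>R_{KT}$

Now $1<\tilde R<2$, so the dual sum converges for every $\tilde t$. Equation (4.9) expresses $\mathcal Z_R$ as $\zeta^{n_\infty}$ times an entire function of $\zeta^{-1/(R-1)}$, whose Taylor coefficients are finite sums over diagrams. The model defined by (3.5) is therefore real, positive and finite at every coupling, with no spinodal line. It is the flow of section 6.1, described from its other end.

### 6.3 Comparison with the continuous saddle

At $\mu=0$, the saddle of [7] has $\langle n\rangle$ growing as $\xi^{4/(2-R)}$ or $\xi^{2/(2-R)}$ for $R<2$. For $R>2$ it has a regime in which $\langle n\rangle$ scales as $\xi^{4/(R+2)}$. For the amplitude (2.2), the bound (6.1) excludes any growing law of this kind, and the transition lines between the regimes are absent.

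The difference comes from cancellations. The effective action of [7] keeps the Stirling growth of the amplitude, but has no counterpart of the oscillating factor $\cos\theta$.

To see the size of the effect, take $R<2$ and $\mu\ne0$, so that $|\cos\theta|\ge|\sinh(\pi R\mu/2)|$ for real $q$. The $d\times d$ square has positive weight and all its hook lengths are below $2d$. By Stirling's formula its weight is at least
$$
\exp\big\{d^2\,[\log t-(2-R)\log d-C]\big\}.
$$
Choosing $d$ to be a small multiple of $t^{1/(2-R)}$ makes this at least $\exp(c\,t^{2/(2-R)})$ with $c>0$. Single diagrams therefore do have the black hole size $\exp(c'\xi^{4/(2-R)})$, while their sum is only a power of $\xi$.

The cancellation does not depend on unitarity. Replace $\cos\theta$ in (2.2) by any fixed linear combination of $e^{\pm i\theta}$, keeping the weights in the form (2.3). This includes the one-sided amplitude used in [5, 6]. A symbol is obtained by replacing each $e^{\pm i\theta}$ with $\mp ie^{\pm i(\pi q+\theta)}$, and it obeys the same estimates as before.

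We then define $a$ by (5.4), with $\mathcal N=\ell/2\pi$, and apply (4.1). The kernel of $H_{\hat r}$ is a fixed Schwartz function translated by $\log t$, so $D[\hat r]\to1$. Hence again
$$
\log Z=\Big(\frac1{2\pi}\int\ell\,dk\Big)\log t+\text{const}+o(1).
$$

Ref. [7] sets non-perturbative effects aside and works with a third form of the amplitude, the square root of a ratio of Gamma functions. That form has branch points in $\mathrm{Re}\,q>0$, and at $\mu=0$ it is not close to (2.2). We make no claim about the sum built from it. Our result does show that the phases found in [7] are not a property shared by the non-perturbative completions of the model.

### 6.4 Negative fugacity

At $\mu=0$, the equation of state (4.10) has a solution with $A>0$ only if $\zeta<0$. So the black hole of [2] lies at negative $t$.

Take $1<R<2$ and $t<0$, and evaluate $w$ at $|t|$. Since $(-1)^{p+q}=-(-1)^{p-1/2}(-1)^{q-1/2}$, the argument leading to (3.1) gives
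$$
Z_R=\det(1-H_-^\dagger H_-),
$$
where $H_-$ is built from the coefficients $(-1)^{q-1/2}w(q)$. These coefficients are minus the residues of
$$
U(q)=\frac{\pi w(q)}{\cos\pi q}=|t|^q\,\frac{\Gamma(\frac12-q)}{\Gamma(\frac12+q)}\,\mathcal R(q),
$$
and $|U|=1$ on the imaginary axis.

For $\eta>0$, the symbol $U/(1+\eta q)^2$ is bounded by one on that axis, and its contour can be closed (appendix A). It therefore defines a Hankel operator of norm at most one, which tends to $H_-$ in trace norm as $\eta\to0$. We conclude that
$$
0\le Z_R(\mu,t)\le1\qquad(t<0,\ 1<R<2). \tag{6.3}
$$
The negative sign of $\log Z$ obtained in [2], which was questioned in [7], is thus forced on this side. It reflects the factor $(-1)^{|\lambda|}$ in the sum.

## 7 Discussion

We have shown that, at positive fugacity, the KKK sum over Young diagrams obeys an exact strong–weak duality. The duality fixes its large coupling expansion, its density of boxes and its phase diagram at every finite $\mu$. We close with three questions that it does not settle.

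**The black hole side -** For $t<0$ we have proved only the bound (6.3), and we have not derived the large $|t|$ asymptotics. The identity (4.1) does not apply there, because $1-|U|^2$ vanishes identically. An interpretation of the black hole entropy in terms of these diagrams will have to account for their alternating signs.

**Large $\mu$ -** Equations (4.9) and (6.1) hold for every $\mu$. We have not proved that the genus expansion is uniformly asymptotic at fixed $\zeta\mu^{R-2}$. The comparisons of section 4.4 are checks, and they do not establish that statement.

**Other models -** The identity (4.1) is general, while the closed form of the dual rests on the factorisation (4.2). It would be interesting to find an analogue for the bi-fundamental and fully gauged models discussed in [7]. Another natural case is $|\nu|\ge1$, which includes type 0A with flux. There $\Gamma_\nu$ has poles in $\mathrm{Re}\,q\ge0$, and the contour argument must be modified.

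## A Estimates for the symbol

Uniformly for $\mathrm{Re}\,z\ge0$ and large $|z|$, Stirling's formula gives
$$
\Gamma(\tfrac12+z)\sim\sqrt{2\pi}\,z^ze^{-z},\qquad 2^z\Gamma_\nu(z)\sim2\pi z^ze^{-z}.
$$
Let $q=M+ik$ with $M\ge0$ and $|q|\ge1$, at distance at least $\frac12$ from the half integers. We use $\Gamma(\frac12-q)\Gamma(\frac12+q)=\pi/\cos\pi q$, together with $u\log u=u\log(Rq)+O(1)$. This gives
$$
|r(q)|\le C(Ct)^M|q|^{(R-2)M}\,e^{(2-R)|k\arg q|-\pi|k|}\,|\sin(\pi q+\theta)|, \tag{A.1}
$$
with $C$ independent of $M$, $k$ and $t$. The last factor is at most $Ce^{\pi|1-R/2||k|}$.

In a fixed vertical strip, $|k\arg q|=\frac\pi2|k|+O(1)$. So $r$ decays there as $e^{-\pi\min(1,R-1)|k|}$ times a power of $|k|$, which justifies (3.4). Derivatives in $k$, $\mu$, $t$ and $R$ only bring down polygamma functions and powers of $k$. Hence $r$ is Schwartz and depends smoothly on the parameters. The exponential decay survives small imaginary shifts of $\mu$ and $\log t$, which gives the analyticity used in section 6.

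For $1<R<2$ and integer $M\ge1$, we use $|\arg q|\le\frac\pi2$ in (A.1) to get
$$
|r(M+ik)|\le C(Ct)^MM^{-(2-R)M}e^{-\pi(R-1)|k|}.
$$
The remainder in (3.4) therefore tends to zero as $M\to\infty$.

For the function $U$ of section 6.4, the sine in (A.1) is replaced by $|\cos\theta|\le Ce^{\pi R|k|/2}$. This gives $|U|\le C(C|t|)^M|q|^{-(2-R)M}$, which is enough to close the contour for $U/(1+\eta q)^2$.

Finally, the same asymptotic formulae applied to (4.3) give
$$
a(q)\sim\Big(1-\frac{i\mu}q\Big)^{u}\Big(1-\frac{i\tilde R\mu}q\Big)^{\tilde q}\;\longrightarrow\;e^{-iR\mu}\,e^{i(R-1)\tilde R\mu}=1 .
$$

## B The trace formula

For Schwartz symbols $g$ and $h$, the operators $PgQ$ and $QhP$ are Hilbert–Schmidt. So $T(gh)-T(g)T(h)=PgQhP$ is trace class, with
$$
\mathrm{Tr}\,PgQhP=\int_0^\infty x\,\check h(x)\,\check g(-x)\,dx .
$$
Antisymmetrising in $g$ and $h$ gives the Helton–Howe formula [16]
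$$
\mathrm{Tr}\,[T(g),T(h)]=\int_{-\infty}^\infty x\,\check g(x)\,\check h(-x)\,dx=\frac1{2\pi i}\int h\,dg .
$$

Now $(T^\dagger T)^m-(TT^\dagger)^m=[T^\dagger,(TT^\dagger)^{m-1}T]$. The operator $(TT^\dagger)^{m-1}T$ differs from $T(|b|^{2m-2}b)$ by a trace class operator, and this difference does not contribute to the trace of the commutator. Therefore
$$
\mathrm{Tr}\big[(T^\dagger T)^m-(TT^\dagger)^m\big]=\frac1{2\pi i}\int|b|^{2m-2}\,b\,d\bar b=-\frac1{2\pi}\int|b|^{2m}\,d\arg b .
$$
In the last step we used $b\,d\bar b=\frac12d|b|^2-i|b|^2d\arg b$ and dropped a total derivative.

## C The integral of the phase

Put $\epsilon=1/R$, $\tilde\epsilon=1/\tilde R=1-\epsilon$ and $\delta=\epsilon-\tilde\epsilon$. In terms of $y=k-\tilde k$,
$$
k=\mu+\epsilon y,\qquad \tilde k=\mu-\tilde\epsilon y,\qquad k+\tilde k=2\mu+\delta y .
$$
We use three standard integrals [18]:
$$
\partial_y^2\log(\cosh\pi y+\cos\pi\nu)=\int_{-\infty}^\infty\frac{\omega\cosh\nu\omega}{\sinh\omega}\,e^{i\omega y}d\omega\qquad(|\nu|<1), \tag{C.1}
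$$
$$
\partial_k\arg\Gamma(\tfrac12-ik)=\int_0^\infty\Big[\frac{\cos k\omega}{2\sinh(\omega/2)}-\frac{e^{-\omega}}\omega\Big]d\omega, \tag{C.2}
$$
$$
\partial_Y\arg\sin\tfrac\pi2(\nu+iY)=\int_0^\infty\frac{\sinh(1-\nu)\omega}{\sinh\omega}\cos Y\omega\,d\omega\qquad(0<\nu<1). \tag{C.3}
$$

Applying (C.1) to the three factors in (4.2), we obtain the Fourier transform of $\ell$:
$$
J(\omega)=\int\frac{dy}{2\pi}\,\ell\,e^{-i\omega y}=-\frac1\omega\Big[\frac{e^{iR\mu\omega}}{2\sinh(R\omega/2)}+\frac{e^{-i\tilde R\mu\omega}}{2\sinh(\tilde R\omega/2)}-\frac{\cosh\nu\omega}{\sinh\omega}\Big].
$$
Since $R+\tilde R=R\tilde R$, its value at the origin is
$$
J(0)=R\tilde R\Big(\frac{\mu^2}2+\frac1{24}\Big)-\frac{1-3\nu^2}6 .
$$
This proves (4.8), because $n_\infty=J(0)/R$. We now treat the factors of (4.4) in turn.

**The exponential -** The phase of $t^q(R-1)^{\tilde q}$ has $k$-derivative $\log\zeta-R\log(R-1)$. It contributes
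$$
I_0=n_\infty\log\zeta-J(0)\log(R-1).
$$

**The Gamma functions -** By (C.2), the factor $\Gamma(\frac12-q)$ contributes
$$
\begin{aligned}
I_1&=\mathrm{fp}\!\int_0^\infty\frac{d\omega}\omega\,\frac{\epsilon\omega\,\mathrm{Re}\big[e^{-i\mu\omega}J(\epsilon\omega)\big]}{2\sinh(\omega/2)}\\
&=\mathrm{fp}\!\int_0^\infty\frac{d\omega}\omega\Big[-\frac1{4\sinh^2(\omega/2)}-G(\tilde R\omega)+\frac{\cosh\nu\epsilon\omega\,\cos\mu\omega}{2\sinh(\omega/2)\sinh\epsilon\omega}\Big],
\end{aligned}
$$
where
$$
G(\omega)=\frac{\cos\mu\omega}{4\sinh(\epsilon\omega/2)\sinh(\tilde\epsilon\omega/2)}
$$
has constant term $G_0=\frac1{12}-R\tilde R\big(\frac{\mu^2}2+\frac1{24}\big)$.

The factor $\Gamma(\frac12-\tilde q)$ contributes minus the same expression with $R\leftrightarrow\tilde R$; call this $I_2$. The first terms cancel in the sum, and (2.4) evaluates the difference of the second terms. Thus
$$
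I_1+I_2=-G_0\log(R-1)+\mathrm{fp}\!\int_0^\infty\frac{d\omega}\omega\,\frac{\cos\mu\omega}{2\sinh(\omega/2)}\Big[\frac{\cosh\nu\epsilon\omega}{\sinh\epsilon\omega}-\frac{\cosh\nu\tilde\epsilon\omega}{\sinh\tilde\epsilon\omega}\Big].
$$

**The sine -** For $0<\nu<1$ and $\delta\ne0$, (C.3) gives
$$
\begin{aligned}
I_3&=\delta\int_0^\infty d\omega\,\frac{\sinh(1-\nu)\omega}{\sinh\omega}\,\mathrm{Re}\big[e^{-2i\mu\omega}J(\delta\omega)\big]\\
&=-\int_0^\infty\frac{d\omega}\omega\,\frac{\sinh(1-\nu)\omega}{\sinh\omega}\Big[\frac{\cos R\mu\omega}{2\sinh(R\delta\omega/2)}+\frac{\cos\tilde R\mu\omega}{2\sinh(\tilde R\delta\omega/2)}-\frac{\cosh\nu\delta\omega\,\cos2\mu\omega}{\sinh\delta\omega}\Big].
\end{aligned}
$$
Each of the three terms multiplying $d\omega/\omega$ is odd in $\omega$, so it has no constant term. By (2.4) we may take their finite parts separately and rescale $\omega$ by $\epsilon$, $\tilde\epsilon$ and $\frac12$ respectively. They then share the factor $\cos\mu\omega/\big(2\sinh(\delta\omega/2)\big)$.

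With $\alpha=\epsilon\omega$ and $\beta=\tilde\epsilon\omega$, the remaining factors combine as
$$
\begin{aligned}
&\frac{\sinh(1-\nu)\alpha}{\sinh\alpha}+\frac{\sinh(1-\nu)\beta}{\sinh\beta}-\frac{2\cosh\frac{\nu(\alpha-\beta)}2\,\sinh\frac{(1-\nu)(\alpha+\beta)}2}{\sinh\frac{\alpha+\beta}2}\\
&\qquad=\frac{\sinh\frac{\alpha-\beta}2}{\sinh\frac{\alpha+\beta}2}\Big[\frac{\sinh\nu\alpha}{\sinh\alpha}-\frac{\sinh\nu\beta}{\sinh\beta}\Big].
\end{aligned}
$$
This identity follows by applying $\sinh(1-\nu)x/\sinh x=\cosh\nu x-\sinh\nu x\coth x$ to each term. Hence
$$
I_3=-\,\mathrm{fp}\!\int_0^\infty\frac{d\omega}\omega\,\frac{\cos\mu\omega}{2\sinh(\omega/2)}\Big[\frac{\sinh\nu\epsilon\omega}{\sinh\epsilon\omega}-\frac{\sinh\nu\tilde\epsilon\omega}{\sinh\tilde\epsilon\omega}\Big].
$$
Both sides are odd in $\nu$, and both vanish if $\nu=0$ or $\delta=0$. So the formula holds for all $|\nu|<1$ and all $R>1$.

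**The total -** In $I_1+I_2+I_3$ the hyperbolic functions combine into $e^{-\nu\epsilon\omega}$ and $e^{-\nu\tilde\epsilon\omega}$. By (2.5), the integrals then add up to $F_{\tilde R}-F_R$. The coefficient of $\log(R-1)$ in $I_0+I_1+I_2+I_3$ is
$$
-J(0)-G_0=\frac{1-6\nu^2}{12}.
$$
This proves (4.7).
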